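\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ostar}{\mathcal{O}^*}
\newcommand{\DST}{\textsc{Directed Steiner Tree}}
\newcommand{\SCSS}{\textsc{Strongly Connected Steiner Subgraph}}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inv}{in}
\DeclareMathOperator{\outv}{out}
\newcommand{\opdrop}{\mathsf{drop}}
\newcommand{\opoffer}{\mathsf{offer}}
\newcommand{\opdemand}{\mathsf{demand}}
\newcommand{\oploop}{\mathsf{loop}}
\newcommand{\opserve}{\mathsf{serve}}

\title{Tight Bounds for Directed Steiner Tree Parameterized by Linear Clique-width and Treewidth}
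\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bojikian and Kratsch obtained optimal algorithms for undirected connectivity problems parameterized by clique-width by counting small representations of solutions instead of the solutions themselves. We apply this idea to reachability in digraphs. We solve \DST{} deterministically in time $\ostar((4+2\sqrt2)^k)$ given a linear $k$-expression, and by a Monte Carlo algorithm in time $\ostar(7^k)$ given an arbitrary $k$-expression. Under the Primal Pathwidth SETH, we prove that $4+2\sqrt2\approx 6.83$ is the optimal base for linear clique-width, and that $5$ is the optimal base for treewidth and pathwidth. In undirected graphs, base $3$ is achievable for all these parameters. Finally, we solve \SCSS{} in time $\ostar(13^k)$ given a path decomposition of width $k$, improving on $\ostar(17^k)$.
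\end{abstract}

\section{Introduction}

Many NP-hard graph problems can be solved in time $\ostar(c^k)$ when the input comes with a decomposition of width $k$, where $\ostar$ hides factors polynomial in the input size. Following Lokshtanov, Marx and Saurabh~\cite{LMS}, much work has gone into finding the smallest possible base $c$ for each problem and each width parameter.

Connectivity constraints are a central difficulty in this program, because a partial solution can connect the vertices of a separator in $k^{\Theta(k)}$ ways. For treewidth, the Cut\&Count technique of Cygan et al.~\cite{CutCount} avoids this cost, and it solves \textsc{Steiner Tree} in time $\ostar(3^k)$. Hegerfeld and Kratsch~\cite{HK} adapted the technique to clique-width, a parameter that can be small on dense graphs as well. They obtained tight bounds for two problems, but not for \textsc{Steiner Tree}.

Bojikian and Kratsch found the missing idea. Their algorithms replace the connectivity pattern of a partial solution by several simpler patterns, chosen through local \emph{actions}. The replacement preserves the existence of a solution, but not the number of solutions. The sequences of actions are then counted modulo two in a small basis, and one sequence is isolated. This gives time $\ostar(3^k)$ for \textsc{Steiner Tree}~\cite{BKSteiner} and $\ostar(12^k)$ for \textsc{Connected Odd Cycle Transversal}~\cite{BKCOCT}, with matching conditional lower bounds.

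These results concern undirected graphs. The basic connectivity problem in digraphs is \DST{}, which asks for a smallest out-tree from a given root to given terminals. It is fixed-parameter tractable by directed clique-width, because it is definable in monadic second-order logic~\cite{CMR,Ganian}. Recording which labels reach which others leads to $2^{\Theta(k^2)}$ states. To our knowledge, no single-exponential algorithm has been given for this parameter. We also know of no lower bound, for clique-width or for treewidth, above the base $3$ inherited from undirected graphs.

\subparagraph*{Our results.}
We determine the optimal base of \DST{} for linear clique-width, pathwidth and treewidth. Our main algorithmic result is the following.

\begin{theorem}\label{theo:upper}
\DST{} can be solved
\begin{enumerate}
\item[(a)] deterministically in time $\ostar((4+2\sqrt2)^k)$, given a linear $k$-expression;
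\item[(b)] by a Monte Carlo algorithm in time $\ostar(7^k)$, given a $k$-expression.
\end{enumerate}
\end{theorem}

Throughout, a Monte Carlo algorithm has no false positives and accepts a yes-instance with probability at least $1/2$.

The proof has the two stages of~\cite{BKSteiner,BKCOCT}. First, actions reduce the reachability relation between labels to a function. Second, we encode these functions linearly with seven states per label. Only $(4+2\sqrt2)^k$ of the $7^k$ coordinates can be nonzero, which gives (a). For (b), we let some actions produce additional representations that no solution needs. Modulo two, these terms turn the computation at a union node into a product in an algebra of dimension $7^k$, which can be computed quickly.

Recent manuscripts report subexponential algorithms for \textsc{3-SAT} (see~\cite{AfterETH}), so we do not rely on the Strong Exponential Time Hypothesis (SETH). We use the weaker Primal Pathwidth SETH (pw-SETH) of Lampis~\cite{Lampis}, which is stated in Section~\ref{sec:lb}. As far as we know, those algorithms do not affect it.

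\begin{theorem}\label{theo:lower}
Assume pw-SETH, and let $\varepsilon>0$. Then \DST{} cannot be solved
\begin{enumerate}
\item[(a)] in time $\ostar((4+2\sqrt2-\varepsilon)^k)$, given a linear $k$-expression;
\item[(b)] in time $\ostar((5-\varepsilon)^k)$, given a path decomposition of width $k$.
\end{enumerate}
\end{theorem}

Part (b) is matched by a routine application of Cut\&Count. Counting representations also helps for \SCSS{}. The best bound we know of for this problem is $\ostar(17^k)$, on both tree and path decompositions, due to Jabal Ameli, Koana, Nederlof and Wang~\cite{JKNW}.

\begin{theorem}\label{theo:tw}
There are Monte Carlo algorithms that solve
\begin{enumerate}
\item[(a)] \DST{} in time $\ostar(5^k)$, given a tree decomposition of width $k$;
\item[(b)] \SCSS{} in time $\ostar(13^k)$, given a path decomposition of width $k$.
\end{enumerate}
\end{theorem}

Two of our bounds are not shown to be tight. For general clique-width, we only place the optimal base between $4+2\sqrt2$ and $7$. For Theorem~\ref{theo:tw}(b), we have no matching lower bound.

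\subparagraph*{Further related work.}
Our linear encoding is a form of the directed matrix-tree theorem. Bodlaender et al.~\cite{BCKN} introduced determinant expansions into dynamic programming over tree decompositions, and W{\l}odarczyk~\cite{Wlo} accelerated them using anticommuting variables. Cut\&Count with in-degree constraints, which underlies Theorem~\ref{theo:tw}(a), appears in~\cite{CutCount}. Theorem~\ref{theo:tw}(b) relaxes the certificate used in~\cite{JKNW}, an out-tree together with an in-tree.

Our reductions pass blocks of variables along a chain of gadgets, as is standard since~\cite{LMS}. The number of values that a block can carry is a sum of binomial coefficients. Similar sums occur in Kapoutsis's tight simulation of two-way automata by one-way automata~\cite{Kap}. An irrational optimal base is also known for \textsc{Hamiltonian Cycle} parameterized by pathwidth~\cite{CKN}. There, too, the obstacle to extending it to tree-shaped decompositions is the cost of combining two tables~\cite{BKKN}.

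\subparagraph*{Structure of this work.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:pats} introduces patterns and their encoding. Section~\ref{sec:algo} describes the algorithm of Theorem~\ref{theo:upper} and bounds its running time, and Section~\ref{sec:rep} proves it correct. Theorem~\ref{theo:tw} is proved in Section~\ref{sec:tw}, and Theorem~\ref{theo:lower} in Section~\ref{sec:lb}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Digraphs and expressions.}
Let $[k]=\{1,\dots,k\}$. Tree and path decompositions of a digraph are those of its underlying undirected graph. A \emph{$k$-expression}~\cite{CO} builds a digraph with vertex labels in $[k]$ using four operations:
\begin{itemize}
\item \emph{introduce} $i(v)$ creates a single vertex $v$ with label $i$;
\item \emph{union} takes the disjoint union of two labeled digraphs;
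\item \emph{relabel} $\rho_{s\to t}$, for $s\ne t$, gives label $t$ to all vertices with label $s$;
\item \emph{join} $\eta_{i\to j}$, for $i\ne j$, adds all arcs from vertices with label $i$ to vertices with label $j$.
\end{itemize}
The expression is \emph{linear} if the second operand of every union is an introduce operation. For a node $x$ of the syntax tree, $G_x$ is the labeled digraph built at $x$. The (linear) clique-width of a digraph is the least $k$ for which it has a (linear) $k$-expression.

\begin{center}
\fbox{\parbox{.85\textwidth}{
\DST{}
\begin{itemize}
\item \textbf{Input:} A digraph $G$, terminals $K\subseteq V(G)$, a root $r\in K$, and an integer $b$.
\item \textbf{Question:} Does $G$ have an out-tree with root $r$ and at most $b$ arcs that contains $K$?
\end{itemize}}}
\end{center}

We call $S\supseteq K$ a \emph{solution} if every vertex of $S$ is reachable from $r$ in $G[S]$. The answer is yes exactly when there is a solution with at most $b+1$ vertices. \SCSS{} asks instead for a strongly connected subgraph with at most $b$ arcs that contains $K$.

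\subparagraph*{Algebraic tools.}
We use two standard results.

\begin{lemma}[Isolation lemma~\cite{MVV}]\label{lem:iso}
Let $\mathcal F$ be a nonempty family of subsets of a finite set $U$. Give the elements of $U$ independent uniform weights from $[2|U|]$. With probability at least $1/2$, exactly one member of $\mathcal F$ has minimum total weight.
\end{lemma}

\begin{lemma}[Subset convolution~\cite{BHKK,Trim}]\label{lem:conv}
Let $\mathcal F$ be a family of subsets of $[m]$ that is closed under taking subsets, and let $g,h$ map $\mathcal F$ to a commutative ring. The values $\sum_{Y\subseteq X}g(Y)h(X\setminus Y)$ for all $X\in\mathcal F$ can be computed with $|\mathcal F|\,m^{\Oh(1)}$ ring operations.
\end{lemma}

The restriction to $\mathcal F$ is possible because the ranked zeta and M\"obius transforms at a set $X$ only access subsets of $X$.

\subparagraph*{Conventions.}
We write $\beta=4+2\sqrt2$. The symbol $0$ is never a label, and it stands for the root. A minimum over the empty set is $\infty$.

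\section{Reachability patterns}\label{sec:pats}

\begin{definition}
A \emph{pattern} is a triple $p=(A,D,f)$, where $D\subseteq A$ are sets of labels and $f\colon A\to D\cup\{0\}$. The labels in $A$ are \emph{offers}, and those in $D$ are \emph{demands}. For patterns on disjoint sets of labels, $p\sqcup p'$ is their componentwise union.
\end{definition}

A demand $j$ requests that the vertices with label $j$ be reached through a later join. An offer $i$ promises that some chosen vertex with label $i$ is reached as soon as the demand $f(i)$ is met. If $f(i)=0$, this holds already.

\begin{definition}\label{def:ops}
Let $p=(A,D,f)$ be a pattern.

The operation $\opserve_{i,j}$ is defined if $i\in A$, $j\in D$ and $f(i)\ne j$. It removes $j$ from $D$, and it replaces every value $j$ of $f$ by $f(i)$.

The following operations \emph{merge} a label $s$ into a label $t\neq s$. Let $e\in\{s,t\}$, $A^\circ=A\setminus\{s,t\}$ and $D^\circ=D\setminus\{s,t\}$. Let $\kappa$ map $s$ to $t$ and fix everything else. In each case, the new function equals $\kappa\circ f$ on $A^\circ$.
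\begin{center}
\begin{tabular}{l|l|l|l|l}
operation & defined if & offers & demands & value at $t$\\\hline
$\opdrop$ & $s,t\notin D$ & $A^\circ$ & $D^\circ$ & none\\
$\opoffer_e$ & $e\in A$ and $s,t\notin D$ & $A^\circ\cup\{t\}$ & $D^\circ$ & $f(e)$\\
$\opdemand_e$ & $e\in A$ & $A^\circ\cup\{t\}$ & $D^\circ\cup\{t\}$ & $\kappa(f(e))$\\
$\oploop$ & $s\in A$ or $t\in A$ & $A^\circ\cup\{t\}$ & $D^\circ\cup\{t\}$ & $t$
\end{tabular}
\end{center}
\end{definition}

There are $k^{\Theta(k)}$ patterns on $k$ labels, so we encode them in a smaller space. Consider the exterior algebra over $\mathbb Z$ with generators $o_i$ and $d_i$ for every label $i$. Any two generators anticommute, and each has square zero. We put $d_0=0$. For sets $P$ and $Q$ of labels, $o_Pd_Q$ is the product of the corresponding generators in a fixed order.

\begin{definition}
A \emph{state} is a formal expression $[A,D]\,o_Pd_Q$ with $D\subseteq A$, $P\subseteq A$ and $Q\subseteq D$. It is \emph{balanced} if $|P|=|Q|$. For a pattern $p=(A,D,f)$, let
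\[
E(p)=\prod_{i\in A}\bigl(1+o_i\,d_{f(i)}\bigr)
\qquad\text{and}\qquad
\vect(p)=[A,D]\,E(p).
\]
\end{definition}

The factors of $E(p)$ have even degree, so their order is irrelevant. Expanding the product writes $\vect(p)$ as a combination of balanced states with coefficients in $\{-1,0,1\}$. We multiply states on disjoint sets of labels by taking unions inside the brackets and multiplying the monomials. Then $\vect(p\sqcup p')=\vect(p)\vect(p')$.

\begin{lemma}\label{lem:count}
There are $7^k$ states on $k$ labels. The number of balanced ones is
\[
N_k=\sum_{D\subseteq A\subseteq[k]}\binom{|A|+|D|}{|D|}\le\beta^k.
\]
For even $k$, we also have $N_k\ge\beta^k/(k+1)$.
\end{lemma}

\begin{proof}
The formula for $N_k$ is Vandermonde's identity. Give each state the weight $\xi^{|P|-|Q|}$. A label lies outside $A$, in $A\setminus D$, or in $D$. Hence it contributes the factor
\[
1+(1+\xi)+(1+\xi)(1+\xi^{-1})=4+2\xi+\xi^{-1}
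\]
to the total weight. Setting $\xi=1$ gives $7^k$ states.

The number $N_k$ is the constant term of the $k$th power of this factor. Replacing $\xi$ by $\xi/\sqrt2$ preserves the constant term and turns the factor into $4+\sqrt2\xi+\sqrt2\xi^{-1}$. Thus $N_k/\beta^k$ is the probability that $k$ independent copies of a symmetric random variable with values in $\{-1,0,1\}$ sum to zero. In particular, it is at most one.

For even $k$, let $X$ be the sum of $k/2$ copies. The probability equals $\sum_j\Pr[X=j]^2$. Since $X$ takes $k+1$ values, this is at least $1/(k+1)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:linear}
For every operation in Definition~\ref{def:ops}, there is a linear map that sends $\vect(p)$ to the vector of the resulting pattern, or to zero if the operation is undefined on $p$. It sends each state to a combination of at most two states, computable in polynomial time, and it preserves being balanced.
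\end{lemma}

\begin{proof}
For a merging operation, the pair $(A,D)$ determines whether it is defined, and also the new bracket. We send a state to zero if the operation is undefined. Otherwise, we update the bracket and apply the following substitutions, which are homomorphisms of the exterior algebra. We always substitute $d_s\mapsto d_t$. For $\opoffer_e$ and $\opdemand_e$, we send $o_e$ to $o_t$ and the other one of $o_s,o_t$ to zero. For $\opdrop$ and $\oploop$, we send both to zero. For $\oploop$, we then multiply by $1+o_td_t$. The claims follow factor by factor.

For $\opserve_{i,j}$ we use left derivatives. For a generator $\zeta$, let $\partial_\zeta(X+\zeta Y)=Y$ whenever $X$ and $Y$ do not contain $\zeta$. If $i\in A$ and $j\in D$, we map
\[
[A,D]\,E\ \longmapsto\ [A,D\setminus\{j\}]\,\bigl(E|_{d_j=0}+\partial_{o_i}\partial_{d_j}E\bigr).
\]
All other states are sent to zero. This map preserves being balanced.

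Let $E=E(p)$, let $O=\sum_{l:f(l)=j}o_l$, and let $E_0$ be the product of the factors of $E$ with $f(l)\ne j$. Since $d_j^2=0$, we have $E=(1+Od_j)E_0$. Hence $E|_{d_j=0}=E_0$ and $\partial_{d_j}E=-OE_0$, and therefore
\[
\partial_{o_i}\partial_{d_j}E=-(\partial_{o_i}O)E_0+O\,\partial_{o_i}E_0 .
\]
If $f(i)=j$, then $\partial_{o_i}O=1$ and $\partial_{o_i}E_0=0$, so the image is zero. Otherwise, $\partial_{o_i}O=0$ and $\partial_{o_i}E_0=d_{f(i)}E_0$, where we use $d_{f(i)}^2=0$. Then $E$ is mapped to
\[
(1+Od_{f(i)})E_0=E_0\prod_{l:f(l)=j}(1+o_ld_{f(i)})=E(\opserve_{i,j}(p)).\qedhere
\]
\end{proof}

\section{The Algorithm}\label{sec:algo}

\subsection{Steps and actions}

We first refine the given expression so that the operands of each union use disjoint labels. At a union, we rename every label $i$ of the second operand to $i'$, take the disjoint union, and then apply $\rho_{i'\to i}$ for each $i\in[k]$. If the second operand is an introduce operation $i(v)$, we only use this one label $i'$ and this one relabeling. In that case we call the union \emph{small}.

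The introduce, relabel and join nodes of the refined expression are its \emph{steps}. Their number $N$ is polynomial in the input size.

\begin{definition}\label{def:actions}
At each step we choose an \emph{action} $\ell\in[5]$. An action has at most two \emph{outcomes}, which are patterns. Below, $p=(A,D,f)$ is the pattern before the step. Undefined operations and unlisted actions give no outcome.
\begin{itemize}
\item Introduce $i(v)$. Action 1 \emph{skips} $v$. If $v\notin K$, its outcome is the empty pattern, and otherwise it has none. Action 2 \emph{takes} $v$. Its outcome is $(\{i\},\emptyset,i\mapsto0)$ if $v=r$, and $(\{i\},\{i\},i\mapsto i)$ otherwise.
\item Join $\eta_{i\to j}$. Action 1 has outcome $p$. Action 2 has outcome $\opserve_{i,j}(p)$.
\item Relabel $\rho_{s\to t}$. Actions 1, 2 and 3 have the outcomes $\opdrop(p)$, $\opoffer_s(p)$ and $\opoffer_t(p)$, respectively. Action 4 has the outcome $\opdemand_s(p)$. It also has the outcome $\oploop(p)$ if
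\begin{equation}\label{eq:extra}
(s\notin A\text{ and }t\in D)\qquad\text{or}\qquad(s\in A\text{ and }s,t\notin D).
\end{equation}
Action 5 has the outcome $\opdemand_t(p)$. It also has the outcome $\oploop(p)$ if \eqref{eq:extra} holds with $s$ and $t$ exchanged.
\end{itemize}
\end{definition}

The outcomes $\oploop(p)$ are not needed to represent solutions. They are there to make Lemma~\ref{lem:local} true.

Condition~\eqref{eq:extra} depends only on $(A,D)$. By Lemma~\ref{lem:linear}, every relabel or join step $x$ and every action $\ell$ therefore have a linear map $\Phi_{x,\ell}$ that sends $\vect(p)$ to the sum of the vectors of the outcomes.

\subsection{Description of the algorithm}

Fix nonnegative integer weights $w(x,\ell)\le10N$ for all steps $x$ and actions $\ell$. For every node $x$, we define a table $T_x$. It is a combination of states with coefficients in $\mathbb Z[y,z]$, where $y$ records the weight and $z$ the number of vertices taken.
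\begin{itemize}
\item At an introduce node, $T_x$ is the sum of $y^{w(x,\ell)}z^{\ell-1}\vect(p)$ over $\ell\in\{1,2\}$ and the outcomes $p$ of $\ell$.
\item At a relabel or join node with child $x'$, let $T_x=\sum_{\ell\in[5]}y^{w(x,\ell)}\,\Phi_{x,\ell}(T_{x'})$.
\item At a union node with children $x_1,x_2$, let $T_x=T_{x_1}T_{x_2}$, with the labels of $T_{x_2}$ primed.
\end{itemize}
The output $W\in\mathbb Z[y,z]$ is the sum of the coefficients of the states $[A,\emptyset]\,1$, over all $A$, in the table of the topmost node.

\begin{lemma}\label{lem:time-linear}
For a linear $k$-expression, $W$ can be computed in time $\ostar(\beta^k)$.
\end{lemma}

\begin{proof}
All unions are small, so every table involves at most $k+1$ labels. Only balanced states occur. By Lemma~\ref{lem:count}, a table has at most $\beta^{k+1}$ nonzero entries, and we keep these in a search tree. Each entry contributes to a constant number of entries of the next table, by Lemma~\ref{lem:linear} and because the second operand of a small union has constantly many entries. Hence the sum of the absolute values of all integer coefficients grows by at most a constant factor per step. All integers thus have $\Oh(N)$ bits, and all degrees are polynomial.
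\end{proof}

For the other unions, we compute modulo two, over the ring $R=\mathbb F_2[y,z]$. The generators now commute. The span of the states on $k$ labels becomes $U^{\otimes k}$, where $U\cong R^7$ is the span of the states on one label. Let $\mathcal B=R[o,d]/(o^2,d^2)$. We write an element of $U$ as
\[
u=(a,\ b_0+b_1o,\ \varphi),\qquad a,b_0,b_1\in R,\quad\varphi\in\mathcal B.
\]
The three components correspond to the label lying outside $A$, in $A\setminus D$, and in $D$.

A relabel step $x$ with operation $\rho_{s\to t}$ acts only on the factors of $s$ and $t$. Its action there is a bilinear map $M_x\colon U\times U\to U$, whose first argument belongs to $s$. We express this map through the seven-dimensional algebra
\[
\mathcal A=R[\theta_0,\theta_1]/(\theta_0^2,\theta_0\theta_1,\theta_1^2)\ \times\ \mathcal B.
\]

\begin{lemma}\label{lem:local}
There are linear maps $L_x,L'_x\colon U\to\mathcal A$ and $C_x\colon\mathcal A\to U$, computable in polynomial time, such that $M_x(u,u')=C_x\bigl(L_x(u)\cdot L'_x(u')\bigr)$.
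\end{lemma}

\begin{proof}
For $\chi\in\mathcal B$, let $\bar\chi$ be the result of setting $o=0$. For $u$ as above, put
\[
n=a+b_0\qquad\text{and}\qquad\psi=a(1+od)+b_0+b_1o+\varphi.
\]
Then $\bar\psi=n+\bar\varphi$. We use primed symbols for $u'$.

We read off the contribution of each action from the proof of Lemma~\ref{lem:linear}. Action 1 contributes $nn'$ to the first component. Actions 2 and 3 contribute $(b_0+b_1o)n'$ and $n(b'_0+b'_1o)$ to the second. Action 4 contributes to the third component the value
\[
\underbrace{(b_0+b_1o+\varphi)\,\bar\psi'}_{\opdemand_s}
+\underbrace{(1+od)(a\bar\varphi'+b_0n')}_{\oploop}
=\psi\bar\psi'+(1+od)nn'.
\]
The equality holds because $(1+od)an'$ occurs twice on the right and cancels. Symmetrically, action 5 contributes $\bar\psi\psi'+(1+od)nn'$.

Write $y_\ell=y^{w(x,\ell)}$, and define
\begin{align*}
L_x(u)&=\bigl(n+y_2(b_0\theta_0+b_1\theta_1),\ \ \bar\psi+y_4(\psi-\bar\psi)\bigr),\\
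L'_x(u')&=\bigl(n'+y_3(b'_0\theta_0+b'_1\theta_1),\ \ \bar\psi'+y_5(\psi'-\bar\psi')\bigr).
\end{align*}
Let $(c+c_0\theta_0+c_1\theta_1,\chi)$ be their product. Then $c=nn'$ and $c_h=y_2b_hn'+y_3nb'_h$ for $h\in\{0,1\}$. Both $\psi-\bar\psi$ and $\psi'-\bar\psi'$ are multiples of $o$, so
\[
\bar\chi=\bar\psi\bar\psi'
\qquad\text{and}\qquad
\chi-\bar\chi=y_4(\psi-\bar\psi)\bar\psi'+y_5\bar\psi(\psi'-\bar\psi').
\]
The weighted sum of the five contributions is therefore
\[
\Bigl(y_1c,\ \ c_0+c_1o,\ \ \chi-\bar\chi+(y_4+y_5)\bigl(\bar\chi+(1+od)c\bigr)\Bigr).
\]
This expression is linear in $(c,c_0,c_1,\chi)$, and we take it as $C_x$.
\end{proof}

\begin{lemma}\label{lem:time-general}
For any $k$-expression, $W$ modulo two can be computed in time $\ostar(7^k)$.
\end{lemma}

\begin{proof}
We treat a union that is not small together with the $k$ relabel steps that follow it. All other nodes are handled as in Lemma~\ref{lem:time-linear}.

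Let $T,T'\in U^{\otimes k}$ be the tables of the first and the second operand. The $k$ relabel steps act on disjoint pairs of factors. By Lemma~\ref{lem:local}, the table after them is
\[
\Bigl(\bigotimes_xC_x\Bigr)\Bigl(\bigl(\bigotimes_xL_x\bigr)T'\ \cdot\ \bigl(\bigotimes_xL'_x\bigr)T\Bigr),
\]
where $x$ ranges over these steps and the product is taken in $\mathcal A^{\otimes k}$. We apply each tensor product of maps one factor at a time, with $\Oh(k7^k)$ ring operations.

The algebra $\mathcal A^{\otimes k}$ is a direct product of $2^k$ algebras, one for each set $J\subseteq[k]$ of positions that use $\mathcal B$. The algebra for $J$ has a basis of $3^{k-|J|}4^{|J|}$ squarefree monomials in $2k$ variables. This basis is closed under taking divisors, and all other monomials are zero. So multiplication is the convolution of Lemma~\ref{lem:conv}. Since $\sum_J3^{k-|J|}4^{|J|}=7^k$, we use $\ostar(7^k)$ ring operations in total. All ring elements involved have polynomial degree.
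\end{proof}

\section{Solution representation}\label{sec:rep}

\subsection{Action-sequences and runs}

\begin{definition}
An \emph{action-sequence} at a node $x$ assigns an action to every step in the subtree of $x$. Its \emph{weight} is the sum of the weights of these actions, and its \emph{size} is the number of vertices it takes.

A \emph{run} of an action-sequence assigns a pattern to every node of the subtree, from the leaves upwards. A step receives an outcome of its action. A union node receives $p_1\sqcup p_2$, where $p_1,p_2$ are the patterns of its children and the labels of $p_2$ are primed. A run at the topmost node is \emph{accepting} if its final pattern has no demands.
\end{definition}

\begin{lemma}\label{lem:sound}
The vertices taken by an action-sequence with an accepting run form a solution.
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices taken. A terminal cannot be skipped, so $K\subseteq S$. For a node $x$, let $S_x=S\cap V(G_x)$. Let $\Reach_x(j)$ be the set of vertices reachable in $G_x[S_x]$ from the vertices of $S_x$ with label $j$. Let $\Reach_x(0)$ be the set reachable from $r$, which is empty if $r\notin S_x$. We show by induction that the pattern $(A,D,f)$ at $x$ satisfies:
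\begin{enumerate}
\item[(S1)] every vertex of $S_x$ lies in $\Reach_x(j)$ for some $j\in D\cup\{0\}$;
\item[(S2)] for every $i\in A$, the set $\Reach_x(f(i))$ contains a vertex with label $i$.
\end{enumerate}
Both claims hold at introduce nodes. Unions preserve them, since the labels are disjoint.

A join only enlarges the reachable sets, which settles action 1. Suppose that $\opserve_{i,j}$ is applied. By (S2), the set for $f(i)$ contains a vertex with label $i$. After the join, this set therefore contains the whole set for $j$. Since $f(i)\ne j$, we have $f(i)\in(D\setminus\{j\})\cup\{0\}$, and both claims follow.

Consider a relabel step $\rho_{s\to t}$. The new set for $t$ is the union of the old sets for $s$ and $t$. The sets for $0$ and for labels outside $\{s,t\}$ do not change. If $s$ or $t$ was a demand, then $t$ is a demand afterwards, so (S1) is preserved. Claim (S2) is preserved for the offers in $A^\circ$. After $\opoffer_e$ or $\opdemand_e$, the vertex that witnessed (S2) for $e$ witnesses it for $t$. Before $\oploop$, one of $s,t$ is an offer, so afterwards some vertex of $S_x$ has label $t$. This vertex lies in $\Reach_x(t)$.

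At the topmost node we have $D=\emptyset$, so (S1) says that $S$ is a solution.
\end{proof}

\begin{lemma}\label{lem:complete}
For every solution $S$, some action-sequence takes exactly the vertices of $S$ and has exactly one run. This run is accepting.
\end{lemma}

\begin{proof}
Let $\dist(v)$ be the distance from $r$ to $v$ in $G[S]$. For a node $x$ and a label $i$, let $\outv_x(i)$ be the minimum of $\dist(v)$ over the vertices $v\in S$ that have label $i$ in $G_x$.

Follow the label $i$ upwards from $x$ through all renamings and relabelings. A join node $\hat x$ strictly above $x$, with operation $\eta_{h\to j}$, \emph{feeds} $(x,i)$ if the label has become $j$ at $\hat x$. Let $\inv_x(i)$ be the minimum of $\outv_{\hat x}(h)$ over all joins that feed $(x,i)$, and let $\inv_x(0)=-1$.

We choose actions from the leaves upwards. Each chosen action will have exactly one outcome, and the pattern $(A,D,f)$ at each node $x$ will satisfy:
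\begin{enumerate}
\item[(C1)] $A=\{i:\outv_x(i)<\infty\}$;
\item[(C2)] $\inv_x(j)<\infty$ for all $j\in D$;
\item[(C3)] $\inv_x(f(i))<\outv_x(i)$ for all $i\in A$.
\end{enumerate}

\emph{Introduce $i(v)$.} We take $v$ exactly if $v\in S$. The claims are immediate if $v\notin S$ or $v=r$. Otherwise, the last arc of a shortest path from $r$ to $v$ in $G[S]$ is created by a join that feeds $(x,i)$. Hence $\inv_x(i)\le\dist(v)-1<\outv_x(i)$.

\emph{Union.} The operands use disjoint labels, so the relevant values do not change.

\emph{Relabel $\rho_{s\to t}$, with child $x'$.} We have $\inv_{x'}(l)=\inv_x(\kappa(l))$ for all $l$. If neither $s$ nor $t$ is an offer, we apply $\opdrop$. Otherwise, choose $e\in\{s,t\}$ with the smaller value of $\outv_{x'}$. Then $e$ is an offer and $\outv_x(t)=\outv_{x'}(e)$. If neither label is a demand, we apply $\opoffer_e$. If one of them is a demand, we choose the action that has the outcome $\opdemand_e$. It has no second outcome: the first alternative of~\eqref{eq:extra} fails because $e$ is an offer, and the second fails because there is a demand. In all cases, (C1)--(C3) are preserved.

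\emph{Join $\eta_{i\to j}$, with child $x'$.} The only value that can differ between $x'$ and $x$ is
\[
\inv_{x'}(j)=\min\{\inv_x(j),\outv_x(i)\}.
\]
Let $(A,D,f)$ be the pattern at $x'$. If $j\notin D$ or $\inv_x(j)\le\outv_x(i)$, action 1 preserves the claims. Otherwise, $\outv_x(i)=\inv_{x'}(j)$ is finite, so $i\in A$. By (C3),
\[
\inv_{x'}(f(i))<\outv_x(i)=\inv_{x'}(j).
\]
In particular $f(i)\ne j$, and we apply $\opserve_{i,j}$. This removes the demand $j$, so (C2) holds. Every value $j$ of $f$ is replaced by $f(i)$, so the displayed inequality gives (C3).

No join lies above the topmost node. By (C2), the final pattern has no demands.
\end{proof}

\subsection{Correctness of the algorithm}

\begin{lemma}\label{lem:counts}
The coefficient of $y^\omega z^\sigma$ in $W$ is the number of pairs consisting of an action-sequence of weight $\omega$ and size $\sigma$ and an accepting run of it.
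\end{lemma}

\begin{proof}
We claim that $T_x$ is the sum of $y^{\text{weight}}z^{\text{size}}\vect(p)$ over all action-sequences at $x$ and all their runs, where $p$ is the pattern of the run at $x$. This holds by definition at introduce nodes. The maps $\Phi_{x,\ell}$ preserve it at the other steps. At a union, the choices in the two subtrees are independent, and $\vect(p_1\sqcup p_2)=\vect(p_1)\vect(p_2)$. This proves the claim.

A pattern without demands has the vector $[A,\emptyset]\,1$. A pattern with demands contributes to no state of this form. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
For (a), we set all weights to zero and compute $W$ by Lemma~\ref{lem:time-linear}. By Lemmas~\ref{lem:sound}, \ref{lem:complete} and~\ref{lem:counts}, the instance is a yes-instance if and only if $z^\sigma$ has a positive coefficient for some $\sigma\le b+1$.

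For (b), we choose the $5N$ weights independently and uniformly from $[10N]$, and compute $W$ modulo two by Lemma~\ref{lem:time-general}. We accept if some monomial $y^\omega z^\sigma$ with $\sigma\le b+1$ has an odd coefficient. By Lemmas~\ref{lem:sound} and~\ref{lem:counts}, there are no false positives.

For a yes-instance, let $\mathcal F$ be the family of action-sequences of size at most $b+1$ that have an odd number of accepting runs. We view its members as sets of pairs $(x,\ell)$. The family does not depend on the weights, and it is nonempty by Lemma~\ref{lem:complete}. By Lemma~\ref{lem:iso}, it has a unique lightest member with probability at least $1/2$. In that case, the monomial given by the weight and the size of this member has an odd coefficient.
\end{proof}

\section{Tree and path decompositions}\label{sec:tw}

We use nice decompositions in which each arc is introduced exactly once, as in~\cite{CutCount}. Let $S$ be a vertex set containing $r$, and let $F$ be a set of arcs of $G[S]$. A \emph{cut} of $(S,F)$ is a map $c\colon S\to\{0,1\}$ with $c(r)=0$ that gives the same value to both ends of every arc of $F$. The number of cuts is odd exactly if $(S,F)$ is weakly connected.

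\begin{proof}[Proof of Theorem~\ref{theo:tw}(a)]
Consider pairs $(S,F)$ with $K\subseteq S$ and $|F|\le b$ in which $r$ has in-degree zero and every other vertex of $S$ has in-degree one. Such a pair is an out-tree exactly if it is weakly connected. We give the arcs random weights. By Lemma~\ref{lem:iso}, it suffices to count these pairs together with a cut, modulo two, for each total weight.

Each vertex of a bag has one of five states. Either it is outside $S$, or we record its cut value and whether its incoming arc has been chosen. The table also records $|F|$ and the weight. Introducing a vertex or an arc, and forgetting a vertex, affect at most two coordinates.

At a node with two children and bag $B$, we fix $X=S\cap B$ and the cut on $X$. The sets of vertices that have received their incoming arc in the two subtrees must be disjoint. So the tables combine by a subset convolution over $X$. By Lemma~\ref{lem:conv}, the time is $\ostar\bigl(\sum_{X\subseteq B}2^{|X|}2^{|X|}\bigr)=\ostar(5^k)$.
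\end{proof}

Certifying strong connectivity by an out-tree and an in-tree takes $1+4\cdot4=17$ states per vertex. The following lemma provides a larger family of certificates, which is cheaper to count.

\begin{lemma}\label{lem:strong}
Let $F_1$ and $F_2$ be arc sets that each form a spanning tree of $S$ when directions are ignored. Suppose that the in-degree in $F_1$ of every vertex equals its out-degree in $F_2$. Then $(S,F_1\cup F_2)$ is strongly connected.
\end{lemma}

\begin{proof}
Otherwise, no arc leaves some set $Z$ with $\emptyset\ne Z\subsetneq S$. The arcs of $F_2$ with tail in $Z$ lie inside $Z$, so there are at most $|Z|-1$ of them. The arcs of $F_1$ with head in $S\setminus Z$ lie inside $S\setminus Z$, so there are at most $|S\setminus Z|-1$ of them. Hence at least $|Z|$ arcs of $F_1$ have their head in $Z$. Summing the degree condition over $Z$ gives $|Z|\le|Z|-1$, a contradiction.
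\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:tw}(b)]
Fix $r\in K$, and order the arcs as the path decomposition introduces them. Consider triples $(S,F_1,F_2)$, where $K\subseteq S$, each $F_h$ is a set of $|S|-1$ arcs of $G[S]$, and $|F_1\cup F_2|\le b$. For a prefix of the arc order, the \emph{excess} of a vertex $v$ is the number of arcs of $F_1$ in the prefix that enter $v$, minus the number of arcs of $F_2$ in the prefix that leave $v$.

We call the triple a \emph{candidate} if every excess lies in $\{-1,0,1\}$ for every prefix, and is zero at the end. A candidate is \emph{valid} if $(S,F_1)$ and $(S,F_2)$ are both weakly connected. By Lemma~\ref{lem:strong}, a valid candidate certifies a yes-instance. Conversely, a strongly connected subgraph containing $r$ has a spanning out-tree $F_1$ and a spanning in-tree $F_2$ rooted at $r$. So every yes-instance has a valid candidate.

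A valid candidate is determined by $(F_1,F_2)$. We give random weights to the elements of $E(G)\times[2]$. By Lemma~\ref{lem:iso}, it suffices to count candidates together with a cut of $(S,F_1)$ and a cut of $(S,F_2)$, modulo two, for each total weight.

Each vertex of a bag is either outside $S$, or has two cut values and a current excess. This gives $1+4\cdot3=13$ states. The table also records $|S|$, $|F_1|$, $|F_2|$, $|F_1\cup F_2|$ and the weight. When an arc is introduced, we try the four choices of membership in $F_1$ and $F_2$, and we check the cut values and excesses of its ends. When a vertex of $S$ is forgotten, we require excess zero. Every node takes time $\ostar(13^k)$.
\end{proof}

\section{Lower bound}\label{sec:lb}

The \emph{primal graph} of a CNF formula has the variables as vertices. Two variables are adjacent if they occur in a common clause.

\begin{conjecture}[pw-SETH~\cite{Lampis}]
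For every $\delta>0$, no algorithm decides the satisfiability of a 3-CNF formula in time $\ostar((2-\delta)^p)$, given a path decomposition of its primal graph of width $p$.
\end{conjecture}

Our reductions are deterministic. They therefore also exclude randomized algorithms under the randomized form of the conjecture. We prove both parts of Theorem~\ref{theo:lower} together, and call them the \emph{clique-width case} and the \emph{pathwidth case}. Let $\beta_*=\beta$ in the first case and $\beta_*=5$ in the second. Let $t$ be a large even constant, to be fixed at the end.

\subsection{Construction of the graph}

\subparagraph*{Codewords.}
A \emph{codeword} is a triple $(A,D,\lambda)$ with $A,D\subseteq[t]$, where $\lambda$ is a sequence of integers
\[
0\le\lambda_1\le\dots\le\lambda_{|A|}\le|D|.
\]
In the clique-width case, we require $D\subseteq A$, and $\lambda_n<n$ for all $n$. In the pathwidth case, we require $A\cap D=\emptyset$.

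\begin{lemma}\label{lem:code}
There are at least $\beta_*^t/(t+1)^6$ codewords that agree in $|A|$, in $|D|$, and in $\sum_n\lambda_n$.
\end{lemma}

\begin{proof}
For $|A|=a$ and $|D|=d$, there are $\binom{a+d}{d}$ nondecreasing sequences.

In the clique-width case we have $a\ge d$. By the ballot theorem, the fraction of these sequences with $\lambda_n<n$ for all $n$ is $(a-d+1)/(a+1)\ge1/(t+1)$. By Lemma~\ref{lem:count}, there are at least $\beta^t/(t+1)^2$ codewords.

In the pathwidth case, Vandermonde's identity shows that the number of codewords is the constant term of $\bigl(1+(1+\xi)+(1+\xi^{-1})\bigr)^t$. The argument of Lemma~\ref{lem:count} bounds it from below by $5^t/(t+1)$.

The three quantities take at most $(t+1)^2(t^2+1)\le(t+1)^4$ combinations of values, and the lemma follows.
\end{proof}

We fix a set $\Sigma$ of $2^g$ such codewords, where $2^g\ge\beta_*^t/(2(t+1)^6)$, and identify it with $\{0,1\}^g$. Let $a$ and $d$ be the common sizes of $A$ and $D$.

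For a codeword, let $j_1<\dots<j_d$ be the elements of $D$. Let $i_1,\dots,i_a$ list first the elements of $A\cap D$ and then those of $A\setminus D$, each in increasing order. In the clique-width case, we thus have $i_n=j_n$ for $n\le d$. For $h\in[d]$, put
\[
\gamma_h=|\{n:\lambda_n<h\}|.
\]
One gadget will make the $n$th offer depend on the $\lambda_n$th demand. Another will make the $h$th demand depend on the $\gamma_h$th offer. Index $0$ stands for the root in both.

\subparagraph*{Stations and wires.}
Let $\phi$ be a 3-CNF formula with a path decomposition of width $p$. We greedily assign each variable to one of $p+1$ \emph{cells}, so that variables in a common bag get different cells. We group the cells into $q=\lceil(p+1)/g\rceil$ \emph{registers}, each of which holds a value in $\{0,1\}^g$.

We describe $\phi$ by a sequence of \emph{stations}, which read and write registers. The first $q$ stations each write an arbitrary value to one register. We then scan the bags from left to right, and do the following for each bag.
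\begin{itemize}
\item For each variable that appears for the first time, a station reads its register. It writes any value that agrees with the old one outside the cell of this variable.
\item Then, for each clause whose variables all lie in the bag, a station reads the at most three registers of these variables. It requires that their cells satisfy the clause, and it writes the same values back.
\end{itemize}
The last $q$ stations each read one register and impose no condition.

A \emph{wire} joins two consecutive stations that use the same register. Each station is thus a constraint on the values of at most six wires. At most $q$ wires cross the gap between any two consecutive stations. Every clause lies in some bag, and the cell of a variable does not change after its own station until the variable has left the bags. Hence $\phi$ is satisfiable if and only if the wires can be given values in $\Sigma$ that satisfy all stations.

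\subparagraph*{Wire gadgets.}
The digraph $G$ has a root $r$. Each wire has a \emph{sender}, which belongs to its earlier station, and a \emph{receiver}, which belongs to its later station. Their vertices are partitioned into \emph{slots}. In a sender or a receiver, each codeword $m\in\Sigma$ \emph{designates} one vertex from every slot. The sender also contains disjoint vertex sets $C_1,\dots,C_t$, called \emph{classes}. In the description below, the values $i_n,j_h,\lambda_n,\gamma_h$ are those of $m$.

\begin{itemize}
\item \emph{Sender, clique-width case.} For each $m\in\Sigma$, we add vertices $\alpha^m_n\in C_{i_n}$ for $n\in[a]$, and $\delta^m_h\in C_{j_h}$ for $h\in[d]$. We add the arcs $\delta^m_{\lambda_n}\to\alpha^m_n$, where $\delta^m_0=r$. The slots are the sets $\{\alpha^m_n:m\in\Sigma\}$ for $n\in[a]$, and $\{\delta^m_h:m\in\Sigma\}$ for $h\in[d]$. The codeword $m$ designates the vertices with superscript $m$.

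\item \emph{Sender, pathwidth case.} For each $i\in[t]$, we add a slot $\{v_i,v'_i\}$ and the arc $r\to v'_i$, and we put $C_i=\{v_i\}$. For each $n\in[a]$, we add a slot $\{\alpha^m_n:m\in\Sigma\}$ with the arcs $v_{j_{\lambda_n}}\to\alpha^m_n\to v_{i_n}$, where $v_{j_0}=r$. The codeword $m=(A,D,\lambda)$ designates the vertices $\alpha^m_n$, the vertices $v_i$ with $i\in A\cup D$, and the vertices $v'_i$ for all other $i$.

\item \emph{Receiver, both cases.} For each $n\in\{0,\dots,a\}$, we add a slot $\{\pi^m_n:m\in\Sigma\}$, in which $m$ designates $\pi^m_n$. We add the arc $r\to\pi^m_0$. For $n\in[a]$, we add arcs from all vertices of $C_{i_n}$ to $\pi^m_n$. For $h\in[d]$, we add arcs from $\pi^m_{\gamma_h}$ to all vertices of $C_{j_h}$.
\end{itemize}

\subparagraph*{Terminals and budget.}
All terminals other than $r$ are new vertices without outgoing arcs. For each slot, we add a terminal with arcs from all vertices of the slot.

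A \emph{selection} at a station picks one vertex from each slot of its senders and receivers. It is \emph{legal} if it is designated by some values of the wires of this station that satisfy its constraint. For each illegal selection, we add a terminal with arcs from all slot vertices of the station that are \emph{not} picked.

The budget $b$ is the number of slots plus the number of terminals other than $r$. Each station, including its terminals, has a number of vertices bounded by a function of $t$. So $G$ is built in polynomial time.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:width}
There is a constant $k_0$, depending only on $t$, with the following property. In polynomial time, one can construct a linear $(tq+k_0)$-expression of $G$ in the clique-width case, and a path decomposition of width at most $tq+k_0$ in the pathwidth case.
\end{lemma}

\begin{proof}
Every arc leaves $r$, lies inside one station, or joins a class to the receiver of the same wire.

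In the pathwidth case, we use one bag per station. It contains $r$, the vertices of the station, and the vertices $v_1,\dots,v_t$ of every wire that crosses the gap before the station.

In the clique-width case, we build the stations in order. Between two stations, we use one label for $r$, one for each class of each crossing wire, and one for all finished vertices. We introduce the vertices of the next station one by one with private labels, and create their arcs by joins. This is possible because a receiver vertex treats all vertices of a class alike. We then give the finished label to the classes of the wires that end at this station. Finally, we move each new class to a free class label, and give the finished label to the other new vertices.
\end{proof}

\begin{lemma}\label{lem:wire}
Fix a wire and $m,m'\in\Sigma$. Let $X$ consist of $r$, the vertices designated by $m$ in the sender, and the vertices designated by $m'$ in the receiver. Then all of $X$ is reachable from $r$ in $G[X]$ if and only if $m=m'$.
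\end{lemma}

\begin{proof}
Let $m=(A,D,\lambda)$ and $m'=(A',D',\lambda')$, and let $\gamma'$ belong to $m'$. We omit the superscripts of the designated vertices. In the pathwidth case, we write $\delta_h$ for $v_{j_h}$.

Suppose that $m=m'$. We show by induction on $n$ that $\pi_n$ is reachable. This is clear for $n=0$. For $n\ge1$, let $h=\lambda_n$. If $h=0$, then $r$ has an arc to $\alpha_n$. Otherwise $\gamma_h<n$, because $\lambda$ is nondecreasing, and we have the path $\pi_{\gamma_h}\to\delta_h\to\alpha_n$. From $\alpha_n$ we reach $\pi_n$, either directly or through $v_{i_n}$. This completes the induction. Each $\delta_h$ is then reached from $\pi_{\gamma_h}$, and each $v'_i$ from $r$. So all of $X$ is reachable.

Conversely, suppose that all of $X$ is reachable. Each $\delta_h$ needs an arc from a designated receiver vertex. This gives $D\subseteq D'$, and hence $D=D'$. Each $\pi_n$ with $n\ge1$ needs a designated vertex in the class that has arcs to it. This gives $A'\subseteq A\cup D$. In the clique-width case $D\subseteq A$, and in the pathwidth case $A'\cap D=\emptyset$. In both cases we get $A'\subseteq A$, and hence $A=A'$.

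Assume that $\lambda\ne\lambda'$. The two sequences have the same sum, so $\lambda_n>\lambda'_n$ for some $n$. Then
\begin{equation}\label{eq:gamma}
\gamma'_h\ge n\qquad\text{for all }h\ge\lambda_n.
\end{equation}
Let $Z$ consist of the vertices $\alpha_l$ and $\pi_l$ with $l\ge n$, and the vertices $\delta_h$ with $h\ge\lambda_n$. In the pathwidth case, we also include the vertices $v_{i_l}$ with $l\ge n$. Since $\lambda_n\ge1$, we have $r\notin Z$. We check that no arc of $G[X]$ enters $Z$.
\begin{itemize}
\item The only in-neighbor of $\delta_h\in Z$ is $\pi_{\gamma'_h}$. It lies in $Z$ by~\eqref{eq:gamma}.
\item In the pathwidth case, the only arcs into $\alpha_l$, $v_{i_l}$ and $\pi_l$ are those of the path $\delta_{\lambda_l}\to\alpha_l\to v_{i_l}\to\pi_l$. For $l\ge n$ we have $\lambda_l\ge\lambda_n$, so this path lies in $Z$.
\item In the clique-width case, the same holds for the path $\delta_{\lambda_l}\to\alpha_l\to\pi_l$. If $l\le d$, then $\alpha_l$ and $\delta_l$ share a class. This gives the two further arcs $\pi_{\gamma'_l}\to\alpha_l$ and $\delta_l\to\pi_l$. Here $l\ge n>\lambda_n$, so both tails lie in $Z$.
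\end{itemize}
Thus $Z$ is nonempty and unreachable, a contradiction.
\end{proof}

\begin{lemma}\label{lem:equiv}
The formula $\phi$ is satisfiable if and only if $G$ has a solution with at most $b+1$ vertices.
\end{lemma}

\begin{proof}
A solution contains all terminals. It also contains a vertex of every slot, since the terminal of the slot must be reached. By the choice of $b$, a solution with at most $b+1$ vertices therefore consists of the terminals and one selection at each station.

Consider any set of this form. The terminal of an illegal selection has an in-neighbor in the set exactly if the selection at its station is a different one. Terminals other than $r$ have no outgoing arcs, and no arc joins the gadgets of two different wires. So the set is a solution exactly if all selections are legal and, for every wire, the selected vertices are reachable from $r$ within that wire.

By Lemma~\ref{lem:wire}, such a set exists exactly if each station can choose satisfying values for its wires so that the two stations of every wire choose the same value. This is equivalent to the satisfiability of $\phi$.
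\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Suppose that \DST{} can be solved in time $\ostar((\beta_*-\varepsilon)^k)$ in one of the two cases. We may assume that $\varepsilon<1$. Choose an even $t$ with
\[
(\beta_*-\varepsilon)^t<\frac{\beta_*^t}{2(t+1)^6}\le2^g.
\]
Then $g\ge1$, and $(\beta_*-\varepsilon)^{t/g}=2-\delta$ for some $\delta>0$.

Given $\phi$, we build $G$ and the expression or decomposition of Lemma~\ref{lem:width}. Its width is at most $tq+k_0=tp/g+\Oh(1)$. By Lemma~\ref{lem:equiv}, the assumed algorithm decides the satisfiability of $\phi$ in time $\ostar((2-\delta)^p)$. This contradicts pw-SETH.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have extended the counting of representations to directed reachability. Under pw-SETH, the optimal base for \DST{} is $4+2\sqrt2$ for linear clique-width, and $5$ for pathwidth and treewidth. The algorithm for linear clique-width is deterministic. The reason is that our encoding is exact over the integers, so runs cannot cancel.

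For general clique-width, the optimal base lies between $4+2\sqrt2$ and $7$. The tables are no larger than in the linear case, and the only loss occurs in the product at a union node. Can this product be computed in time proportional to the number of balanced states?

For \SCSS{}, the optimal base remains open. Extending the base $13$ to treewidth would follow from a fast way to add excesses in $\{-1,0,1\}$ at nodes with two children. We do not know such a method.

\end{document}
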